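\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A criterion for Strichartz estimates with time-periodic potentials]
{A necessary and sufficient condition for Strichartz estimates with
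time-periodic $L^{n/2}$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(t,x)$ be a complex time-periodic potential in $L^{n/2}_xL^\infty_t$,
$n\ge3$. We determine exactly when the endpoint Strichartz estimate for
$-\Delta+V$ holds, for all positive times, on a subspace of finite codimension.
This happens if and only if, at each real quasi-energy, the generalized Floquet
states of the adjoint equation form a finite-dimensional space and have $L^2$
norm $O(1/R)$ outside the ball of radius $R$. Jordan blocks are allowed
anywhere, nothing is required of non-real eigenvalues, and the Floquet operator
itself may have resonances. For real potentials the condition involves only
threshold states, and it is always met when $n\ge7$.
\end{abstract}

\maketitle

\section{Introduction}

Global Strichartz estimates for perturbations of the Laplacian are usually
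proved under spectral hypotheses, such as the absence of resonances. It is
natural to ask how much of these hypotheses the estimates really require. We
answer this question for the equation
\begin{equation}\label{eq:Schr}
(i\partial_t-\Delta+V(t,x))u=0,\qquad u(0)=f\in L^2(\R^n),\qquad n\ge3.
\end{equation}
Throughout the paper $V$ is complex-valued, $2\pi$-periodic in $t$, and belongs
to the scaling-critical class $L^{n/2}_xL^\infty_t$.

Put $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$. Keel and Tao~\cite{KT} proved
that a solution of $(i\partial_t-\Delta)u=F$ on an interval $I\ni s$ obeys
\begin{equation}\label{eq:KT}
\|u\|_{L^\infty(I;L^2)}+\|u\|_{L^2(I;L^{2^*})}\les\|u(s)\|_2+\|F\|_{L^2(I;L^{2_*})}.
\end{equation}
It follows that~\eqref{eq:Schr} has a unique solution $u(t)=U(t,0)f$ in
$C(\R;L^2)\cap L^2_{\rm loc}(\R;L^{2^*})$. Let $M=U(2\pi,0)$ be the monodromy
operator, and let
\[
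\cS=\{f\in L^2(\R^n):\ u\in L^2([0,\infty);L^{2^*}(\R^n))\}.
\]
Bound states prevent $\cS$ from being all of $L^2$. The problem is to decide
when finitely many linear conditions on $f$ are enough to avoid every
obstruction.

The obstructions are described by the Floquet operators
$K=i\partial_t-\Delta+V$ and $\Kb=i\partial_t-\Delta+\Vb$ on $\T\times\R^n$,
where $\T=\R/2\pi\Z$. Write $E^s=L^s(\R^n;L^2(\T))$, and let $E^{s,r}$ be the
corresponding Lorentz spaces. Goldberg~\cite{G1} proved the Strichartz estimate
on a subspace of finite codimension, assuming that neither $K$ nor $\Kb$ has a
real resonance and that three conditions hold at every eigenvalue, real or not:
\begin{enumerate}
\item[(C1)] the eigenfunctions of $K$ and $\Kb$ lie in $E^{2_*}+\la x\ra^{-1}E^2$;
\item[(C2)] their values at $t=0$ lie in $\la x\ra^{-1}L^2+W^{1,2_*}$;
\item[(C3)] the $L^2$ pairing between the values at $t=0$ for $K$ and for $\Kb$
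is nondegenerate.
\end{enumerate}

Our criterion is stated in terms of the following spaces. Let $R^\pm(\tau)$ be
the resolvent $(-\Delta-\tau)^{-1}$, continued to the closed halfplane
$\pm\im\tau\ge0$. For $\psi=\sum_k\psi_k(x)e^{ikt}$ set
\[
\bR^\pm(\lambda)\psi=\sum_{k\in\Z}e^{ikt}R^\pm(\lambda+k)\psi_k .
\]
This is the resolvent of $i\partial_t-\Delta$. Fix the exponents
\[
p=\frac{2n+2}{n+3},\qquad \frac1q=\frac1p-\frac2n,
\]
so that $\bR^\pm(\lambda):E^p\to E^q$ and $\Vb:E^q\to E^p$. For $\lambda\in\R$
define $\cN^0_\lambda=\{0\}$ and
\begin{equation}\label{eq:N}
\cN^m_\lambda=\big\{\psi\in E^q:\ \psi=\bR^+(\lambda)(g-\Vb\psi)
\text{ for some }g\in\cN^{m-1}_\lambda\cap E^p\big\}.
\end{equation}
These spaces increase with $m$, and we call their union $\cN_\lambda$. Thus
$\cN^1_\lambda$ consists of the eigenfunctions and resonances of $\Kb$ at
$\lambda+i0$, and $\cN_\lambda$ also contains the Jordan chains above them.
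Since $\cN_{\lambda+1}=e^{-it}\cN_\lambda$, only $\lambda$ modulo $1$ matters.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and let $V\in L^{n/2}_xL^\infty_t$ be complex-valued and
$2\pi$-periodic in $t$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cS$ has finite codimension in $L^2(\R^n)$.
\item[(b)] For every $\lambda\in\R$, the space $\cN_\lambda$ is
finite-dimensional and contained in $E^{2_*,\infty}$.
\item[(c)] For every $\lambda\in\R$, the space $\cN_\lambda$ is
finite-dimensional and each of its elements satisfies
\begin{equation}\label{eq:tail}
\|\psi\|_{L^2(\T\times\{|x|>R\})}=O(1/R)\qquad\text{as }R\to\infty.
\end{equation}
\end{enumerate}
Let $\tilde X$ be the span of the generalized eigenvectors of $M^*$ whose
eigenvalues have modulus at least $1$. If the conditions above hold, then
$\tilde X$ is finite-dimensional, $\cS=\tilde X^\perp$, and
\begin{equation}\label{eq:Strich}
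\|u\|_{L^2([0,\infty);L^{2^*})}+\|u\|_{L^\infty([0,\infty);L^2)}\les\|f\|_2
\qquad\text{for all }f\perp\tilde X .
\end{equation}
\end{theorem}

The other admissible pairs follow from~\eqref{eq:Strich} by interpolation.

\begin{remark}\label{rem:G}
The hypotheses of~\cite{G1} imply (b). The absence of resonances of $\Kb$ and
(C1) place $\cN^1_\lambda$ in $E^{2_*,\infty}$, and (C3) forces
$\cN_\lambda=\cN^1_\lambda$ (see Remark~\ref{rem:C3}). Theorem~\ref{thm:main}
discards (C2), every condition at non-real eigenvalues, and every condition on
the states of $K$. It replaces (C3) by the finiteness of the Jordan chains, and
(C1) by its weak-type form. Section~\ref{sec:examples} gives smooth potentials
for which~\eqref{eq:Strich} holds although $K$ has a real resonance, or $M^*$
has a Jordan block on the unit circle, or (C1) fails.
\end{remark}

\begin{corollary}\label{cor:two}
Define $\cN^-_\lambda$ by using $\bR^-$ in~\eqref{eq:N}. The
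estimate~\eqref{eq:Strich}, with $\R$ in place of $[0,\infty)$, holds on some
subspace of finite codimension if and only if both $\cN_\lambda$ and
$\cN^-_\lambda$ satisfy {\rm(b)}. In that case it holds precisely for those $f$
that are orthogonal to all generalized eigenvectors of $M^*$.
\end{corollary}
\begin{proof}
The map $u(t)\mapsto\overline{u(-t)}$ replaces $V(t)$ by $\overline{V(-t)}$,
exchanges $\bR^+$ and $\bR^-$, and replaces $M$ by the complex conjugate of
$M^{-1}$. Apply Theorem~\ref{thm:main} to both potentials.
\end{proof}

\begin{corollary}\label{cor:real}
Suppose that $\im V\ge0$. Then {\rm(a)} holds if and only if every threshold
state $\psi\in\cN^1_0$ satisfies~\eqref{eq:tail}. This is always the case when
$n\ge7$. If $V$ is real, the same condition gives~\eqref{eq:Strich} on all of
$\R$, for every $f$ orthogonal to the eigenvectors of $M$.
\end{corollary}
\begin{proof}
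Proposition~\ref{prop:diss} shows that $\cN_\lambda=\cN^1_\lambda$ is
finite-dimensional, and that~\eqref{eq:tail} holds if $\lambda\notin\Z$ or
$n\ge7$. For real $V$ it also gives $\cN^-_\lambda=\cN_\lambda$, and $M$ is
unitary.
\end{proof}

\begin{corollary}\label{cor:moments}
Suppose that $\im V\ge0$ and that
$\sum_{j\ge0}\|1_{\{2^j\le|x|<2^{j+1}\}}V\|_{L^{n/2}_xL^\infty_t}<\infty$.
Then {\rm(a)} holds if and only if every $\psi\in\cN^1_0$ satisfies
\[
\int_{\R^n}\int_\T x^\alpha\,\Vb\psi\,dt\,dx=0\qquad\text{for all }|\alpha|<3-\tfrac n2 .
\]
In particular {\rm(a)} always holds when $n=6$.
\end{corollary}
\begin{proof}
Combine Corollary~\ref{cor:real} with Lemma~\ref{lem:moments}. That lemma also
shows that the moment of order zero converges absolutely, and that those of
order one do so once it vanishes.
\end{proof}

The dimension $7$ in Corollary~\ref{cor:real} cannot be lowered, and the
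summability assumption in Corollary~\ref{cor:moments} cannot be dropped when
$n=6$; see Section~\ref{sec:examples}.

For time-independent potentials, the method of deducing Strichartz estimates
from Kato smoothing is due to Rodnianski and Schlag~\cite{RS}. Scaling-critical
potentials were treated by Beceanu~\cite{Be} and Mizutani~\cite{Mi}, with zero
assumed to be a regular point. The effect of threshold states on time decay
was found by Jensen and Kato~\cite{JK}. It was studied for Floquet operators
in~\cite{GJY}, and moment conditions like those above appear in~\cite{GG}. For
real periodic potentials, \cite{G1} gives an unconditional result in dimensions
$n\ge7$ when $\|V(\cdot,x)\|_{H^s(\T)}\les\la x\ra^{-\beta}$ with $s>\frac12$ and
$\beta>2$. Soffer and Wu~\cite{SW} treat real quasi-periodic potentials with
$|V|\les\la x\ra^{-6-\eps}$ in dimensions $n\ge5$. They assume a weighted bound
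on the bound states, which they verify for $n\ge8$. We do not consider
quasi-periodic potentials here.

The recursive definition~\eqref{eq:N} is modeled on Goldberg's paper~\cite{G2}.
There, a finite-dimensional space of integrable generalized eigenfunctions at
zero energy is shown to be compatible with dispersive and $L^2$ bounds for
time-independent complex potentials on $\R^3$. That paper also observes that
Jordan chains can be incorporated into the argument of~\cite{G1}. The
conditions in all of these works are sufficient ones. The main new points here
are that only the adjoint states matter, that the correct decay is of weak
type, and that the resulting condition is necessary.

\smallskip
As in~\cite{G1}, we take a Floquet transform in time and study
\[
T(\lambda)=I+\bR^-(\lambda)V,\qquad\im\lambda\le0 .
\]
We do not expand $T(\lambda)^{-1}$ near its singularities. Instead we use the
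fact that a solution which starts orthogonal to the adjoint states remains
orthogonal to them. We work in a space $Z$ which is large enough to contain the
transform of a free wave, and small enough that this orthogonality is a closed
condition. On the resulting subspace $T(\lambda)$ is bounded below, uniformly up
to the real axis.

For the converse, the Strichartz estimate shows by duality that a regularized
adjoint state is close to a fixed finite-dimensional space at each time. This
first rules out radiation. The weighted estimate of Ionescu and
Schlag~\cite{IS}, a descendant of Agmon's argument~\cite{Ag}, then controls
every Fourier mode except the one at threshold. The threshold mode is handled
by a bootstrap with truncated weights, applied to a whole Jordan chain at once.
The estimates that concern only the free resolvent are proved in
Section~\ref{sec:Fourier}.

\section{Function Spaces and Compactness}\label{sec:spaces}

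Set $\delta=\frac1{n+1}$. The exponents are ordered as
$1<q'<2_*<p<2<p'<2^*<q<\infty$, and
\[
\frac n{p'}=\frac{n-2}2+\delta,\qquad\frac nq=\frac{n-2}2-\delta .
\]
We write $E^s(\Omega)$ when $x$ is restricted to $\Omega$. Inner products are
linear in the first argument and are extended to dual pairs. If $a\le2\le b$,
Minkowski's inequality gives
\begin{equation}\label{eq:Mink}
\Big(\sum_k\|\psi_k\|_a^2\Big)^{1/2}\les\|\psi\|_{E^a},\qquad
\|\psi\|_{E^b}\les\Big(\sum_k\|\psi_k\|_b^2\Big)^{1/2},
\end{equation}
as well as $E^a\subset L^2(\T;L^a)$ and $L^2(\T;L^b)\subset E^b$.

Kenig, Ruiz and Sogge~\cite{KRS} proved that $R^\pm(\tau)$ is bounded from $L^p$
to $L^q$ and from $L^{q'}$ to $L^{p'}$, uniformly in $\tau$, and that
\begin{equation}\label{eq:KRS}
\|R^\pm(\tau)\|_{p\to p'}\les|\tau|^{-\delta}.
\end{equation}
By~\eqref{eq:Mink} and real interpolation, the operators
\begin{equation}\label{eq:maps}
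\bR^\pm(\lambda):\quad E^p\to E^q,\qquad E^{q'}\to E^{p'},\qquad
E^{2_*,r}\to E^{2^*,r}\quad(1\le r\le\infty)
\end{equation}
are bounded uniformly in $\lambda$. Multiplication by $V$ acts in the opposite
direction in each case, with norm $\les\|V\|_{L^{n/2}_xL^\infty_t}$. We will
use the spaces
\[
Z=E^{2^*,1}+E^{p'},\qquad D=E^{2_*,\infty}\cap E^p,\qquad Y=E^{2^*,\infty}\cap E^q .
\]
Then $|\la\phi,g\ra|\les\|\phi\|_Z\|g\|_D$, and $\bR^\pm(\lambda):D\to Y$.

For each $\eta>0$ we can write $V=V_{\rm s}+V_{\rm c}$, where
$\|V_{\rm s}\|_{L^{n/2}_xL^\infty_t}\le\eta$ and $V_{\rm c}$ is bounded and
supported in $\T\times B_\eta$ for some ball $B_\eta$. Consequently
\begin{equation}\label{eq:VY}
\|\Vb\psi\|_D\les\eta\|\psi\|_Y+C_\eta\|\psi\|_{E^2(B_\eta)} .
\end{equation}
Let $B$ denote the ball $B_\eta$ for one fixed and sufficiently small $\eta$.

\begin{proposition}\label{prop:reg}
Let $\cE$ be one of $E^{p'}$, $Y$, $Z$, and let $W$ be $V$ or $\Vb$. If
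$\phi\in E^{p'}+E^q$ and $(I+\bR^\pm(\lambda)W)\phi\in\cE$, then $\phi\in\cE$ and,
uniformly in $\lambda$,
\[
\|\phi\|_\cE\les\|(I+\bR^\pm(\lambda)W)\phi\|_\cE+\|\phi\|_{E^2(B)} .
\]
\end{proposition}
\begin{proof}
The operator $\bR^\pm(\lambda)W_{\rm s}$ has norm at most $\frac12$ on $\cE$ and
on $E^{p'}+E^q$. The term $\bR^\pm(\lambda)W_{\rm c}\phi$ is bounded in
$E^{p'}\cap E^q\subset\cE$ by a multiple of $\|\phi\|_{E^2(B)}$. Now sum the
Neumann series for $(I+\bR^\pm(\lambda)W_{\rm s})^{-1}$.
\end{proof}

\begin{proposition}\label{prop:compact}
For every ball $B'$, the operators $\bR^-(\lambda)1_{B'}:E^2\to E^{p'}$ are
compact and depend norm-continuously on $\lambda$ in $\im\lambda\le0$. The same
is true of $\bR^-(\lambda)V$ acting on $E^{p'}$ or on $Z$.
\end{proposition}
\begin{proof}
The convolution kernel of $R^-(\tau)$ is pointwise continuous in $\tau$, and is
bounded by a multiple of $|x|^{2-n}+|\tau|^{(n-3)/4}|x|^{(1-n)/2}$. It is
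therefore a continuous function of $\tau$ with values in
$L^{(n+1)/n}+L^{p'}$. By Young's inequality, convolution with an element of
this space maps $L^2(B')$ to $L^{p'}$. The map is compact, as one sees by
approximating the kernel with test functions. So $R^-(\tau)1_{B'}$ is compact
and continuous in $\tau$, and its norm tends to zero as $|\tau|\to\infty$
by~\eqref{eq:KRS}. The first claim follows from~\eqref{eq:Mink}. For the second,
approximate $V$ by $V_{\rm c}$ and use~\eqref{eq:maps}.
\end{proof}

We turn to the evolution. Let $\tilde U(t,s)$ be the propagator for the
potential $\Vb$. Then $\la U(t,s)f,\tilde U(t,s)g\ra=\la f,g\ra$, so
$\tilde U(2\pi,0)=(M^*)^{-1}$. Applying~\eqref{eq:KT} and absorbing the term
containing $V_{\rm s}$ shows that solutions of~\eqref{eq:Schr} obey
\begin{equation}\label{eq:local}
\|u\|_{L^\infty([0,t];L^2)}+\|u\|_{L^2([0,t];L^{2^*})}\les\|f\|_2+\|u\|_{L^2([0,t]\times B)},
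\end{equation}
with a constant independent of $t$.

\begin{proposition}\label{prop:M}
The operator $M-e^{-2\pi i\Delta}$ is compact, and $\cS\subset\tilde X^\perp$.
\end{proposition}
\begin{proof}
The map $f\mapsto e^{-is\Delta}f$ from $L^2(\R^n)$ to $L^2([0,2\pi]\times B')$ is
compact for every ball $B'$. Indeed, it is Hilbert--Schmidt on frequencies below
$N$, and has norm $O(N^{-1/2})$ on the remaining frequencies by local
smoothing~\cite{CS}. Hence in the formula
\[
M-e^{-2\pi i\Delta}=i\int_0^{2\pi}e^{-i(2\pi-s)\Delta}V(s)U(s,0)\,ds
\]
the contribution of $V_{\rm c}$ is compact. That of $V_{\rm s}$ has norm
$O(\eta)$ by~\eqref{eq:KT}.

If $f\in\cS$, then $Vu\in L^2([0,\infty);L^{2_*})$, so $e^{it\Delta}u(t)$
converges in $L^2$ as $t\to\infty$. It follows that $M^kf\to0$ weakly. If $\Phi$
is a generalized eigenvector of $M^*$ with eigenvalue $z$, then
$\la M^kf,\Phi\ra=\bar z^kP(k)$ for a polynomial $P$. When $|z|\ge1$ this forces
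$P=0$, and in particular $\la f,\Phi\ra=0$.
\end{proof}

Thus $M-z$ is Fredholm of index zero for $|z|>1$, and the spectrum of $M$ in this
region consists of isolated eigenvalues of finite algebraic multiplicity.

The choice of $Z$ is justified by the next lemma, which is proved in
Section~\ref{sec:Fourier}. For $f\in L^2$ and $\im\lambda<0$ let
\[
u^0_\lambda=\frac i{2\pi}\sum_ke^{ikt}R^-(\lambda+k)f .
\]

\begin{lemma}\label{lem:free}
Uniformly in $\eps>0$ and $\lambda_0\in[0,1]$,
\begin{align}
\int_0^1\|u^0_{\lambda-i\eps}\|_Z^2\,d\lambda&\les\|f\|_2^2,\label{eq:free1}\\
\|\bR^-(\lambda_0-i\eps)F\|_Z&\les\eps^{-1/2}\|F\|_{E^2}.\label{eq:free2}
\end{align}
\end{lemma}

\section{Jordan Chains and Lower Bounds for $T(\lambda)$}

Fix $\lambda\in\R$. The function $g$ in~\eqref{eq:N} is determined by $\psi$,
since $g=(\Kb-\lambda)\psi$ in the sense of distributions. We denote it by
$L\psi$. Then $L$ maps $\cN^m_\lambda$ into $\cN^{m-1}_\lambda$, and its kernel
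is $\cN^1_\lambda$.

\begin{lemma}\label{lem:chains}
Suppose that $\cN^m_\lambda\subset E^2$. Then $\cN^m_\lambda\subset C(\T;L^2)$, and
$\psi\mapsto\psi(0)$ maps $\cN^m_\lambda$ injectively onto an $M^*$-invariant
subspace of $\tilde X$. If $f$ is orthogonal to this subspace, then
$\la U(t,0)f,\psi(t)\ra=0$ for all $t\in\R$ and $\psi\in\cN^m_\lambda$.
\end{lemma}
\begin{proof}
For $\psi\in\cN^m_\lambda$ put
\[
\tilde u_\psi(t)=e^{i\lambda t}\sum_{j<m}\frac{(it)^j}{j!}(L^j\psi)(t).
\]
Then $(i\partial_t-\Delta)\tilde u_\psi=-\Vb\tilde u_\psi$. Since
$\cN^m_\lambda\subset E^2\cap E^q\subset E^{2^*}$, the right side lies in
$L^2_{\rm loc}(\R;L^{2_*})$. After subtracting the Duhamel integral from
$\tilde u_\psi$ we are left with a solution of the free equation in
$L^2_{\rm loc}(\R;L^2)$, which is a free wave with $L^2$ data. So
$\tilde u_\psi\in C(\R;L^2)\cap L^2_{\rm loc}(\R;L^{2^*})$, and
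$\tilde u_\psi(t)=\tilde U(t,0)\tilde u_\psi(0)$. Inverting the definition gives
\[
\psi(t)=e^{-i\lambda t}\sum_{j<m}\frac{(-it)^j}{j!}\,\tilde u_{L^j\psi}(t).
\]
This proves the continuity of $\psi$, the identity $\tilde u_\psi(0)=\psi(0)$,
and the last assertion. Taking $t=2\pi$ in the definition of $\tilde u_\psi$
shows that $(M^*)^{-1}\psi(0)=e^{2\pi i\lambda}(e^{2\pi iL}\psi)(0)$. As $L$ is
nilpotent on $\cN^m_\lambda$, the functions $\psi(0)$ form an invariant space of
generalized eigenvectors of $M^*$, with eigenvalue $e^{-2\pi i\lambda}$.
Finally, if $\psi(0)=0$ then $\tilde u_\psi=0$. A polynomial in $t$ with periodic
coefficients can vanish only if its coefficients do, so $\psi=0$.
\end{proof}

By Proposition~\ref{prop:compact}, $T(\lambda)$ is Fredholm of index zero on both
$Z$ and $E^{p'}$. Its kernel is the same in the two spaces, by
Proposition~\ref{prop:reg}. Its adjoint on $E^p$ is
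$T(\lambda)^*=I+\Vb\bR^+(\lambda)$. For $g\in E^p$, the map
$G\mapsto\psi=\bR^+(\lambda)G$ is a bijection from the solutions of
$T(\lambda)^*G=g$ to the solutions $\psi\in E^q$ of
$\psi=\bR^+(\lambda)(g-\Vb\psi)$. The Fredholm alternative therefore gives
\begin{equation}\label{eq:Fred}
\dim\cN^1_\lambda=\dim\ker T(\lambda)<\infty,\qquad
L\cN^{m+1}_\lambda=\{g\in\cN^m_\lambda\cap E^p:\ g\perp\ker T(\lambda)\}.
\end{equation}

\begin{remark}\label{rem:C3}
For eigenfunctions $\phi$ of $K$ and $g$ of $\Kb$ at $\lambda$ one has
$\la\phi,g\ra=2\pi\la\phi(0),g(0)\ra$. Under the hypotheses of~\cite{G1},
condition (C3) thus says that no nonzero $g\in\cN^1_\lambda$ is orthogonal to
$\ker T(\lambda)$. By~\eqref{eq:Fred} this means that $\cN_\lambda=\cN^1_\lambda$.
\end{remark}

\begin{lemma}\label{lem:inverse}
Suppose that $\lambda_0\in\R$ and that $\cN_{\lambda_0}$ is a finite-dimensional
subspace of $D$. Then for all $\lambda$ in some neighborhood of $\lambda_0$ in
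the closed lower halfplane,
\[
\|\phi\|_Z\le C\|T(\lambda)\phi\|_Z\qquad
\text{whenever }\phi\in Z\text{ and }\phi\perp\cN_{\lambda_0}.
\]
\end{lemma}
\begin{proof}
Consider the map which sends $g\in\cN_{\lambda_0}$ to the functional
$\la\,\cdot\,,g\ra$ on $\ker T(\lambda_0)$. By~\eqref{eq:Fred} its kernel is
$L\cN_{\lambda_0}$. Its rank is therefore
\[
\dim\cN_{\lambda_0}-\dim L\cN_{\lambda_0}=\dim\cN^1_{\lambda_0}=\dim\ker T(\lambda_0),
\]
so it is onto. Hence no nonzero element of $\ker T(\lambda_0)$ is orthogonal to
$\cN_{\lambda_0}$. Because $\cN_{\lambda_0}\subset D$, the functions orthogonal
to it form a closed subspace of $Z$. A Fredholm operator which is injective on a
closed subspace is bounded below there. The bound persists for $\lambda$ near
$\lambda_0$ by Proposition~\ref{prop:compact}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Sufficiency}

Assume (b). Each $\cN_\lambda$ is contained in
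$E^{2_*,\infty}\cap E^q\subset D\cap E^2$, so Lemmas~\ref{lem:chains}
and~\ref{lem:inverse} apply at every real point. Choose
$\lambda_1,\dots,\lambda_J\in[0,1]$ and $\eps_0>0$ so that the neighborhoods in
Lemma~\ref{lem:inverse} cover the rectangle
$Q=\{\lambda-i\eps:\ 0\le\lambda\le1,\ 0\le\eps\le\eps_0\}$. Then
\begin{equation}\label{eq:lower}
\|\phi\|_Z\les\|T(\lambda)\phi\|_Z\qquad\text{if }\lambda\in Q\text{ and }
\phi\perp\cN_{\lambda_1},\dots,\cN_{\lambda_J}.
\end{equation}
Let $X_0$ be spanned by the functions $\psi(0)$ with $\psi\in\cN_{\lambda_j}$,
together with the generalized eigenvectors of $M^*$ whose eigenvalues have
modulus greater than $e^{2\pi\eps_0}$. This is a finite-dimensional
$M^*$-invariant subspace of $\tilde X$, so $X_0^\perp$ is invariant under $M$.

We claim that $M$ has spectral radius at most $1$ on $X_0^\perp$. For $|z|>1$ the
restriction of $M-z$ is still Fredholm of index zero, so it is enough to show
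that $M\Phi=z\Phi$ and $\Phi\perp X_0$ imply $\Phi=0$. If $|z|>e^{2\pi\eps_0}$,
then $\Phi$ is both fixed and annihilated by the Riesz projection of $M$ at $z$.
Otherwise $z=e^{2\pi i\lambda}$ with $\lambda\in Q$ and $\im\lambda<0$. The
function $\phi=e^{-i\lambda t}U(t,0)\Phi$ is periodic, lies in
$E^2\cap E^{2^*}\subset Z$, and solves $(K-\lambda)\phi=0$. Solving for each
Fourier mode gives $T(\lambda)\phi=0$. By Lemma~\ref{lem:chains}, $\phi$ is
orthogonal to every $\cN_{\lambda_j}$, so~\eqref{eq:lower} shows that $\phi=0$.

Now let $f\perp X_0$. By the claim, the series
\[
u_\lambda(t)=\sum_{m\ge0}e^{-i\lambda(t+2\pi m)}u(t+2\pi m),\qquad0\le t<2\pi,
\]
converges in $L^2(\T;L^2\cap L^{2^*})\subset Z$ whenever $\im\lambda<0$. Its
$k$th Fourier mode is $\frac1{2\pi}\int_0^\infty e^{-i(\lambda+k)t}u(t)\,dt$.
Taking the Laplace transform of Duhamel's formula gives
$T(\lambda)u_\lambda=u^0_\lambda$. Lemma~\ref{lem:chains} shows that $u_\lambda$
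is orthogonal to every $\cN_{\lambda_j}$. By Plancherel's identity,
\eqref{eq:lower} and~\eqref{eq:free1}, we have for $0<\eps\le\eps_0$
\[
\int_0^\infty e^{-2\eps t}\|u(t)\|_{L^2(B)}^2\,dt
=\int_0^1\|u_{\lambda-i\eps}\|_{E^2(B)}^2\,d\lambda
\les\int_0^1\|u^0_{\lambda-i\eps}\|_Z^2\,d\lambda\les\|f\|_2^2 .
\]
Let $\eps\to0$ and apply~\eqref{eq:local}. This proves~\eqref{eq:Strich} for
$f\perp X_0$. Together with Proposition~\ref{prop:M} it yields
$X_0^\perp\subset\cS\subset\tilde X^\perp\subset X_0^\perp$. Hence
$\tilde X=X_0$, and we have proved (a) along with the final assertions of the
theorem.

\section{Proof of Theorem \ref{thm:main}: Necessity}\label{sec:nec}

It remains to show that (a) implies (c) and that (c) implies (b). We begin with
some decay estimates which do not depend on (a).

From now on $r,\rho,R$ range over $\{1,2,4,\dots\}$. Let $\Omega_1=\R^n$, let
$\Omega_r=\{|x|\ge r\}$ for $r\ge2$, and let $A_r=\Omega_r\setminus\Omega_{2r}$.
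For $1<a<b<\infty$,
\begin{equation}\label{eq:Herz}
\|\psi\|_{E^{a,\infty}}\les\sup_r\,r^{\frac na-\frac nb}\|\psi\|_{E^b(\Omega_r)} .
\end{equation}
To see this, normalize the right side to be $1$. The set where
$\|\psi(\cdot,x)\|_{L^2(\T)}>\alpha$ has measure
$\les r^n+\alpha^{-b}r^{n-nb/a}$. Choose $r\sim\alpha^{-a/n}$ if $\alpha\le1$, and
use Chebyshev's inequality on all of $\R^n$ if $\alpha>1$. The case
$(a,b)=(2_*,2)$ shows that (c) implies (b). By H\"older's inequality on each
$A_r$ and the case $(a,b)=(2_*,q)$,
\begin{equation}\label{eq:good}
\|\psi\|_{E^q(\Omega_r)}\les r^{-2-\delta}\quad\Longrightarrow\quad
\psi\in D\cap E^2\text{ and~\eqref{eq:tail} holds}.
\end{equation}

A \emph{weight of order} $\gamma$ is a nondecreasing function $\omega(r)$ with
$\omega(1)=1$ and $\omega(2r)\le2^\gamma\omega(r)$. Put
\[
\|\psi\|_{s,\omega}=\sup_r\,\omega(r)\|\psi\|_{E^s(\Omega_r)} .
\]
Since the norm of $V$ on $\Omega_r$ tends to zero, for every $\eta>0$ we have
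\begin{equation}\label{eq:W1}
\|\Vb\psi\|_{p,\omega}\le\eta\|\psi\|_{q,\omega}+C_{\eta,\gamma}\|\psi\|_{E^q}.
\end{equation}
If in addition $\omega(2r)\ge2^\delta\omega(r)$, then replacing $\Omega_r$ by $A_r$
gives an equivalent norm, and H\"older's inequality yields
\begin{equation}\label{eq:W2}
\|\psi\|_{p,\omega}\les\|\psi\|_{q,r^2\omega}.
\end{equation}

For $\mu>0$ let $e(\mu)=(2\pi i)^{-1}(R^+(\mu)-R^-(\mu))$ and
$|f|_\mu^2=\la e(\mu)f,f\ra$. The latter is a constant multiple of
$\mu^{(n-2)/2}\|\hat f(\sqrt\mu\,\cdot)\|^2_{L^2(S^{n-1})}$. By the Stein--Tomas
theorem~\cite{To} it is defined and continuous in $\mu$ for $f\in L^p$. We call
$G\in E^p$ \emph{non-radiating} at $\lambda\in\R$ if $|G_k|_{\lambda+k}=0$
whenever $\lambda+k>0$. In that case $\bR^+(\lambda)G=\bR^-(\lambda)G$.

We may assume that $0\le\lambda<1$. Let $\Pi\psi=\psi_0$ if $\lambda=0$ and
$\Pi\psi=0$ otherwise, and put $\psi_\perp=\psi-\Pi\psi$. Let
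$\chi_R(x)=\chi(x/R)$, where $0\le\chi\le1$ is smooth, equals $1$ for $|x|\le1$,
and vanishes for $|x|\ge2$. Finally let $S_R=R^{-2}\bR^+(iR^{-2})$. The next
lemma is proved in Section~\ref{sec:Fourier}.

\begin{lemma}\label{lem:decay}
Let $G\in E^p$ be non-radiating at $\lambda$, let $\psi=\bR^+(\lambda)G$, and let
$\omega$ be a weight of order $\gamma$. With constants depending only on
$n,\lambda,\gamma$,
\begin{enumerate}
\item[(i)] $\|\psi_\perp\|_{q,\omega}\les\|G_\perp\|_{p,\omega}$;
\item[(ii)] $\|\Pi\psi\|_{q,\omega}\les\|G\|_{p,\omega}$ if $\gamma<n/p'$;
\item[(iii)] $\|S_R(1-\chi_R)\psi_\perp\|_Y\les\omega(R)^{-1}\|G\|_{p,\omega}$ if
$\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:boot}
Suppose that $\psi\in E^q$ solves $\psi=\bR^+(\lambda)(g-\Vb\psi)$, that
$g-\Vb\psi$ is non-radiating, and that $\|g\|_{E^p(\Omega_r)}\les r^{-\gamma}$ for
some $\gamma>0$. If $\lambda\ne0$ or $\gamma<n/p'$, then
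$\|\psi\|_{E^q(\Omega_r)}\les r^{-\gamma}$.
\end{corollary}
\begin{proof}
Take $\omega=\min(r,R)^\gamma$, so that $\|\psi\|_{q,\omega}$ is finite.
Lemma~\ref{lem:decay} and~\eqref{eq:W1} give
$\|\psi\|_{q,\omega}\le C+\frac12\|\psi\|_{q,\omega}$, with $C$ independent of $R$.
\end{proof}

For the rest of this section assume (a). The space $\cS$ is complete in the norm
$\|f\|_2+\|u\|_{L^2([0,\infty);L^{2^*})}$, and its inclusion in $L^2$ has
finite-dimensional cokernel. So $\cS$ is closed, the two norms on it are
equivalent, and~\eqref{eq:Strich} holds on $\cS$ by~\eqref{eq:local}. The spaces
$\cS_s=U(s,0)\cS$ are periodic in $s$, because $M\cS=\cS$. The analogue
of~\eqref{eq:Strich} on $[s,\infty)$ holds for data in $\cS_s$, uniformly in $s$.
Define
\[
\cX=\{g\in E^2:\ g(t)\perp\cS_t\text{ for a.e. }t\}.
\]
The unit spheres of the finite-dimensional spaces
$\cS_t^\perp=\tilde U(t,0)\cS^\perp$ have compact union in $L^2$. Hence there is
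a ball $B'$ with $\|g\|_{E^2}\le2\|g\|_{E^2(B')}$ on $\cX$, and so
\begin{equation}\label{eq:dist}
\|h\|_{E^2}\les\dist(h,\cX)+\|h\|_{E^2(B')}\qquad\text{for all }h\in E^2 .
\end{equation}
Here and below, distances are measured in $E^2$.

\begin{lemma}\label{lem:dual}
Let $g\in D\cap\cX$, and let $\psi\in E^q$ satisfy $\psi=\bR^+(\lambda)G$ with
$G=g-\Vb\psi$. For $0<\eps\le1$ the function $h=\bR^+(\lambda+i\eps)G$ belongs to
$E^2$, and
\begin{equation}\label{eq:dual}
\dist(h,\cX)\les\eps^{-1/2}\|\Vb(h-\psi)\|_D .
\end{equation}
Moreover, $G$ is non-radiating at $\lambda$.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:reg} gives $\psi\in Y$. Thus $G\in D$, and $h\in E^2$ by the
dual of~\eqref{eq:free2}. Let $F\in E^2$ be orthogonal to $\cX$, which means that
$F(t)\in\cS_t$ for a.e.\ $t$. With $\zeta=\lambda-i\eps$, set
\[
\phi(t)=\int_{-\infty}^te^{-i\zeta(t-s)}U(t,s)F(s)\,ds .
\]
This function is periodic, continuous with values in $L^2$, and satisfies
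$\phi(t)\in\cS_t$. For $0\le t<2\pi$ it can also be written as
\[
\int_0^{2\pi}\sum_{m:\,t+2\pi m\ge s}e^{-i\zeta(t+2\pi m-s)}U(t+2\pi m,s)F(s)\,ds .
\]
Cauchy--Schwarz in $m$ and the Strichartz estimate on $\cS_s$ give
$\|\phi\|_{L^2(\T;L^{2^*})}\les\eps^{-1/2}\|F\|_{E^2}$. Since $(K-\zeta)\phi=iF$,
we have $T(\zeta)\phi=i\bR^-(\zeta)F$. Proposition~\ref{prop:reg}
and~\eqref{eq:free2} now show that $\|\phi\|_Z\les\eps^{-1/2}\|F\|_{E^2}$. On the
other hand,
\[
i\la F,h\ra=\la T(\zeta)\phi,G\ra=\la\phi,G\ra+\la V\phi,h\ra
=\la\phi,\Vb(h-\psi)\ra ,
\]
because $\la\phi,g\ra=0$. This proves~\eqref{eq:dual}.

As $\eps\to0$, the difference $h-\psi$ stays bounded in $Y$. It tends to zero in
$E^2$ on every ball, by the dual form of Proposition~\ref{prop:compact}. So
$\|\Vb(h-\psi)\|_D\to0$ by~\eqref{eq:VY}, and~\eqref{eq:dist}
and~\eqref{eq:dual} give $\eps\|h\|_{E^2}^2\to0$. But if $\tau=\lambda+k>0$, then
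\[
\liminf_{\eps\to0}\eps\|h_k\|_2^2
=\liminf_{\eps\to0}\int_0^\infty\frac{\eps\,|G_k|_\mu^2}{(\mu-\tau)^2+\eps^2}\,d\mu
\ge\pi|G_k|_\tau^2 .
\]
Hence $|G_k|_\tau=0$.
\end{proof}

\begin{proposition}\label{prop:nec}
Assume {\rm(a)}. For every $m$ and every $\psi\in\cN^m_\lambda$, the function
$L\psi-\Vb\psi$ is non-radiating and
\begin{equation}\label{eq:chaindecay}
\|L^j\psi\|_{E^q(\Omega_r)}\les r^{-2-2j-\delta},\qquad j\ge0 .
\end{equation}
If $\lambda\ne0$, these norms decay faster than every power of $r$.
\end{proposition}

This completes the proof of the theorem. Indeed, \eqref{eq:good} shows that
every $\psi\in\cN_\lambda$ lies in $E^2$ and satisfies~\eqref{eq:tail}.
Lemma~\ref{lem:chains} and Proposition~\ref{prop:M} then embed $\cN_\lambda$ in
the finite-dimensional space $\cS^\perp$.

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
We use induction on $m$, the case $m=0$ being trivial. Let
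$\psi\in\cN^m_\lambda$, $g=L\psi$ and $G=g-\Vb\psi$. By the induction hypothesis
and~\eqref{eq:good}, $\cN^{m-1}_\lambda\subset D\cap E^2$.
Lemma~\ref{lem:chains} and Proposition~\ref{prop:M} show that $g\in\cX$. So
Lemma~\ref{lem:dual} applies, and $G$ is non-radiating. If $\lambda\ne0$,
Corollary~\ref{cor:boot} finishes the induction step.

Let $\lambda=0$. Introduce the weights and norms
\[
\omega_j(r)=r^{2j+\delta}\min(r,R)^2,\qquad
\cA(R)=\sum_{j=0}^{m-1}\|L^j\psi\|_{q,\omega_j}.
\]
The terms with $j\ge1$ are finite by the induction hypothesis applied to $g$.
That hypothesis and~\eqref{eq:W2} also give
$\|g\|_{E^p(\Omega_r)}\les r^{-\delta}$, so the term with $j=0$ is finite by
Corollary~\ref{cor:boot}. Note that $\cA(R)$ is nondecreasing and that
$R^{-2}\cA(R)$ is nonincreasing.

Write $Q(R)\prec\cA(R)$ if for every $\eta>0$ there is a constant $C_\eta$ such
that $Q(R)\le C_\eta+\eta\cA(R)$ for all $R$. For example,
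$R^{-\delta}\cA(R)\prec\cA(R)$. We will prove that $\cA(R)\prec\cA(R)$. Then $\cA$
is bounded, and~\eqref{eq:chaindecay} follows on letting $R\to\infty$.

\smallskip
\emph{Step 1: the nonzero modes.} By~\eqref{eq:W1},
\begin{equation}\label{eq:Vsmall}
\|\Vb L^j\psi\|_{p,\omega_j}\prec\cA(R).
\end{equation}
Lemma~\ref{lem:decay}(i) and~\eqref{eq:W2} give
\[
\|(L^j\psi)_\perp\|_{q,\omega_j}\les\|(L^{j+1}\psi)_\perp\|_{q,\omega_{j+1}}
+\|\Vb L^j\psi\|_{p,\omega_j}.
\]
Descending from $L^m\psi=0$, we obtain
\begin{equation}\label{eq:step1}
\|(L^j\psi)_\perp\|_{q,\omega_j}\prec\cA(R),\qquad0\le j<m .
\end{equation}
We also record that $\|G\|_{p,\omega_0}\les\cA(R)$.

\smallskip
\emph{Step 2: regularization.} Let $h_R=\bR^+(iR^{-2})G$. The resolvent identity,
applied to each mode, gives $h_R-\psi=iS_R\psi$. We claim that
\begin{equation}\label{eq:step2}
R^2\|h_R-\psi\|_Y\les\cA(R),\qquad R^2\|h_R-\psi\|_{E^q}\prec\cA(R).
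\end{equation}
Split $\psi=\chi_R\psi+(1-\chi_R)\Pi\psi+(1-\chi_R)\psi_\perp$.

For the first piece, \eqref{eq:Herz} gives
$\|\chi_R\psi\|_{E^{2_*,\infty}}\les\cA(R)$. Also, for any $r_0$,
\[
\|\chi_R\psi\|_{E^p}\les\sum_{r\le R}r^2\|\psi\|_{E^q(\Omega_r)}
\les r_0^2\|\psi\|_{E^q}+r_0^{-\delta}\cA(R).
\]
Thus this norm is both $\les\cA(R)$ and $\prec\cA(R)$, and we
apply~\eqref{eq:maps}.

The second piece has norm $\les R^{-2-\delta}\cA(R)$ in $E^q$.
By~\eqref{eq:Herz} it has norm $\les R^{-2}\cA(R)$ in $E^{2^*,\infty}$. On the
zero mode, $S_R$ is convolution with an $L^1$-normalized dilate of a fixed
integrable kernel, so it preserves both bounds.

The third piece contributes $\les R^{-2-\delta}\cA(R)$ to the norm in $Y$, by
Lemma~\ref{lem:decay}(iii). This proves~\eqref{eq:step2}.

\smallskip
\emph{Step 3: use of the Strichartz estimate.} From~\eqref{eq:step2}
and~\eqref{eq:VY} we get $R^2\|\Vb(h_R-\psi)\|_D\prec\cA(R)$. Then~\eqref{eq:dual}
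gives $R\dist(h_R,\cX)\prec\cA(R)$. Apply~\eqref{eq:dist} to $h_{2R}-h_R$, and
estimate the local term by~\eqref{eq:step2}. The result is
\[
R\,\|h_{2R}-h_R\|_{E^2}\prec\cA(R).
\]
Away from $\xi=0$, the Fourier transform of $\Pi(h_{2R}-h_R)$ is that of
$\Pi\psi$ multiplied by
\[
\frac{|\xi|^2}{|\xi|^2-i(2R)^{-2}}-\frac{|\xi|^2}{|\xi|^2-iR^{-2}} .
\]
This factor is bounded below in modulus where $|\xi|\sim1/R$. Let
$I=P_{\rm hi}+\sum_\rho P_\rho$ be a Littlewood--Paley decomposition, with $P_\rho$
localized to $|\xi|\sim1/\rho$ and $P_{\rm hi}$ to $|\xi|\gtrsim1$. We have shown
that
\[
\rho\,\|P_\rho\Pi\psi\|_2\prec\cA(\rho),\qquad\text{and also}\qquad
\|P_{\rm hi}\Pi\psi\|_2\les\|h_1\|_{E^2}<\infty .
\]

Let $A=\{1\le|y|\le2\}$ and $A'=\{\frac12<|y|<4\}$. Let $\varphi$ range over the
functions in $C_c^\infty(A')$ with $\|\varphi\|_{H^2}\le1$, and put
$\varphi_r(x)=r^{-n/2}\varphi(x/r)$. The part of $\varphi_r$ at frequencies
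$|\xi|\sim1/\rho$ has $L^2$ norm $\les\min\big((\rho/r)^2,(r/\rho)^{n/2}\big)$. The
part at frequencies $|\xi|\gtrsim1$ has norm $\les r^{-2}$. Since
$\cA(\rho)\le\max(1,\rho/r)^2\cA(r)$ and $n\ge3$, we may sum over $\rho$ to find
\begin{equation}\label{eq:step3}
r\,\sup_\varphi|\la\Pi\psi,\varphi_r\ra|\prec\cA(r).
\end{equation}

\smallskip
\emph{Step 4: the zero modes.} For $r\ge2$ define
\[
v_j(y)=r^{2j}(\Pi L^j\psi)(ry),\qquad F_j(y)=-r^{2j+2}(\Pi\Vb L^j\psi)(ry).
\]
Then $-\Delta v_j=v_{j+1}+F_j$ and $v_m=0$. We claim that
\begin{equation}\label{eq:elliptic}
\sum_j\|v_j\|_{L^q(A)}\les\sum_j\|F_j\|_{L^p(A')}+\sup_\varphi|\la v_0,\varphi\ra| .
\end{equation}
To prove it, set $w_m=0$ and $w_j=R^+(0)\big[1_{A'}(w_{j+1}+F_j)\big]$. These
functions are bounded in $L^q$ by a multiple of $\sum_j\|F_j\|_{L^p(A')}$. On $A'$
we have $v_j-w_j=(-\Delta)^j(v_0-w_0)$ and $(-\Delta)^m(v_0-w_0)=0$. The interior
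estimates for polyharmonic functions bound every derivative of $v_0-w_0$ on $A$
by a multiple of $\sup_\varphi|\la v_0-w_0,\varphi\ra|$. This
gives~\eqref{eq:elliptic}.

Undo the scaling in~\eqref{eq:elliptic} and multiply by $r^{n/2-1}\min(r,R)^2$.
We obtain
\[
\omega_j(r)\|\Pi L^j\psi\|_{L^q(A_r)}\les\sum_{i<m}\|\Vb L^i\psi\|_{p,\omega_i}
+\frac{\min(r,R)^2}{r}\sup_\varphi|\la\Pi\psi,\varphi_r\ra| .
\]
By~\eqref{eq:step3} and the monotonicity properties of $\cA$, the last term is at
most
\[
\min(1,R/r)^2\big(C_\eta+\eta\cA(r)\big)\le C_\eta+\eta\cA(R).
\]
For $r=1$ the left side is simply a constant. Take the supremum over $r$ and
use~\eqref{eq:Vsmall} to conclude that
$\|\Pi L^j\psi\|_{q,\omega_j}\prec\cA(R)$. Together with~\eqref{eq:step1}, this
proves that $\cA(R)\prec\cA(R)$.
\end{proof}

\section{Dissipative Potentials and Examples}\label{sec:examples}

\begin{proposition}\label{prop:diss}
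Suppose that $\im V\ge0$ and $\lambda\in\R$. Then $\cN_\lambda=\cN^1_\lambda$ is
finite-dimensional, and $\Vb\psi$ is non-radiating for each $\psi$ in this
space. Furthermore $\|\psi\|_{E^q(\Omega_r)}\les r^{-\gamma}$ for every $\gamma>0$
if $\lambda\notin\Z$, and for every $0<\gamma<\frac{n-2}2+\delta$ if
$\lambda\in\Z$.
\end{proposition}
\begin{proof}
Let $\psi\in\cN^1_\lambda$ and $G=-\Vb\psi$. Proposition~\ref{prop:reg} gives
$\psi\in E^{p'}$, so
\[
2\pi^2\sum_{\lambda+k>0}|G_k|^2_{\lambda+k}=\im\la\bR^+(\lambda)G,G\ra
=-\iint\im V\,|\psi|^2\le0 .
\]
Hence $G$ is non-radiating and $V\psi=\Vb\psi$. The decay now follows from
Corollary~\ref{cor:boot}. It also follows that $\psi=-\bR^-(\lambda)V\psi$, so
$\cN^1_\lambda\subset\ker T(\lambda)$. By~\eqref{eq:Fred}, any
$g\in L\cN^2_\lambda$ is then orthogonal to itself. Therefore
$\cN^2_\lambda=\cN^1_\lambda$.
\end{proof}

When $n\ge7$ we may take $\gamma=2+\delta$ and apply~\eqref{eq:good}, as was
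asserted in Corollary~\ref{cor:real}. In lower dimensions, take $V=\Delta\psi/\psi$
with
\[
\psi=\la x\ra^{2-n}\quad(n=3,4,5),\qquad\psi=\la x\ra^{-4}\log(e+|x|^2)\quad(n=6).
\]
These potentials are real and belong to $L^{n/2}$; in the second case
$|V|\les|x|^{-2}(\log|x|)^{-1}$ at infinity. The function $\psi$ lies in $\cN^1_0$
and violates~\eqref{eq:tail}, so $\cS$ has infinite codimension. On the other
hand, the potential $-24\la x\ra^{-4}$ on $\R^6$ is covered by
Corollary~\ref{cor:moments}, although its eigenfunction $\la x\ra^{-4}$ violates
(C1).

The remaining examples exploit the triangular structure produced by a one-sided
Fourier series. This device is familiar from the work of Gasymov~\cite{Ga}, and
Longhi~\cite{Lo} studies Jordan blocks in finite-dimensional non-Hermitian
Floquet systems.

\begin{proposition}\label{prop:triangular}
Let $V_0,V_1\in C_c^\infty(\R^n)$ with $V_0$ real, and suppose that zero is neither
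an eigenvalue nor a resonance of $H=-\Delta+V_0$. Then $V=V_0+e^{it}V_1$ satisfies
the conditions of Corollary~\ref{cor:two}, whatever the size of $V_1$.
\end{proposition}
\begin{proof}
The argument is the same for both signs. We show by induction on $m$ that
$\cN^m_\lambda\subset E^{2_*}$, and that its elements contain only modes with
$\lambda+k<0$. Let $\psi\in\cN^m_\lambda$ be nonzero, and let $Q_j$ project onto
the modes $k\ge j$. Since $(\Vb\psi)_k=V_0\psi_k+\overline{V_1}\psi_{k+1}$, for
large $j$ we have
\[
Q_j\psi=-Q_j\bR^+(\lambda)\Vb Q_j\psi .
\]
By~\eqref{eq:KRS}, $Q_j\psi\in E^{p'}$ and
$\|Q_j\psi\|_{E^{p'}}\les j^{-\delta}\|Q_j\psi\|_{E^{p'}}$. So $\psi$ has a highest
nonzero mode $\psi_k$. If $\lambda+k\ge0$, then
$\psi_k=-R^+(\lambda+k)V_0\psi_k$. This is excluded by hypothesis at zero energy,
and by the theorems of Agmon and Kato at positive energies~\cite{Ag}. On the
modes with $\lambda+k<0$, the operator $\bR^+(\lambda)$ is convolution with an
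integrable operator-valued kernel. Hence $\psi\in E^{2_*}$.

Finally, $L^m\psi=0$ implies $(H-\lambda-k)^m\psi_k=0$, so the highest mode is an
eigenfunction of $H$. Filtering $\cN_\lambda$ by the highest mode shows that its
dimension is at most the number of negative eigenvalues of $H$.
\end{proof}

Suppose that $H$ is as above and has a ground state $\Phi>0$, with
$\|\Phi\|_2=1$ and energy $\lambda$.

If $-1<\lambda<0$, we can arrange for $K$ to have a resonance. Choose a smooth
function $\phi_1$ which agrees with the kernel of $R^-(\lambda+1)$ for $|x|\ge1$,
and let $V_1=-\Phi^{-1}(H-\lambda-1)\phi_1$. Put $\phi_0=\Phi$ and
$\phi_k=-(H-\lambda-k+i0)^{-1}V_1\phi_{k-1}$ for $k\ge2$. The series
$\phi=\sum_{k\ge0}e^{ikt}\phi_k$ converges in $E^{p'}$ by~\eqref{eq:KRS}, and
$T(\lambda)\phi=0$. However, $\phi_1\notin L^2$.

If instead $\lambda+1<0$ is also an eigenvalue, with eigenfunction $\Phi'$, we can
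produce a Jordan block. Choose $V_1$ so that
$c=\la\overline{V_1}\Phi',\Phi\ra\ne0$. Starting from $g_0=c\Phi$ and
$\psi_1=\Phi'$, solve successively
\begin{align*}
(H-\lambda-k)g_k&=-\overline{V_1}g_{k+1}&&(k<0),\\
(H-\lambda-k)\psi_k&=g_k-\overline{V_1}\psi_{k+1}&&(k\le0).
\end{align*}
The equation for $\psi_0$ is solvable by the choice of $c$. The resolvents have
norm $O(1/|k|)$ on every $L^s$ as $k\to-\infty$, so the two series converge. They
define $\psi\in\cN^2_\lambda$ with $L\psi=g\ne0$.

In both cases Proposition~\ref{prop:triangular} gives the Strichartz estimate on
all of $\R$, for data in a subspace of finite codimension.

\section{Fourier Analysis}\label{sec:Fourier}

We now prove the postponed estimates. The first rests on the Stein--Tomas theorem
at two exponents on either side of $2^*$.

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Let $(s,\sigma)$ be $(p',\delta)$ or $(q,-\delta)$. The Stein--Tomas
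theorem~\cite{To} and scaling give
\[
\|e(\mu)f\|_s\les\mu^{-\sigma/2}|f|_\mu,\qquad\text{while}\qquad
\int_0^\infty|f|_\mu^2\,d\mu=\|f\|_2^2 .
\]
Recall that $R^-(\tau-i\eps)f=\int_0^\infty(\mu-\tau+i\eps)^{-1}e(\mu)f\,d\mu$.
Convolution with $(\tau-i\eps)^{-1}$ is bounded on $L^2(\R;L^s)$ uniformly in
$\eps$, by the vector-valued Hilbert transform theorem~\cite{BCP}. Its kernel is
at most $|\tau|^{-1}$ in size. By Stein's argument~\cite{St}, which uses only
these two facts, it remains bounded with the weight $|\tau|^\sigma$ for
$|\sigma|<1$. Hence
\begin{equation}\label{eq:sc1}
\int_\R|\tau|^\sigma\|R^-(\tau-i\eps)f\|_s^2\,d\tau\les\|f\|_2^2 .
\end{equation}
Applying Cauchy--Schwarz to the same formula gives
\begin{equation}\label{eq:sc2}
\|R^-(\tau-i\eps)f\|_s^2\les\|f\|_2^2\int_0^\infty\frac{\mu^{-\sigma}\,d\mu}{(\mu-\tau)^2+\eps^2}
\les\eps^{-1}(|\tau|+\eps)^{-\sigma}\|f\|_2^2 .
\end{equation}

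Next, let $a_k$ be positive numbers with $a_k\ge1$ for $k\notin\{-1,0\}$. Then
\begin{equation}\label{eq:Zmodes}
\|\phi\|_Z^2\les\sum_k\big(a_k^\delta\|\phi_k\|_{p'}^2+a_k^{-\delta}\|\phi_k\|_q^2\big).
\end{equation}
Indeed, the modes $k=-1,0$ are placed in $E^{2^*,1}$ by the interpolation
inequality $\|\phi_k\|_{L^{2^*,1}}^2\les\|\phi_k\|_{p'}\|\phi_k\|_q$. The other
modes are placed in $E^{p'}$ by~\eqref{eq:Mink}. To obtain~\eqref{eq:free1}, take
$a_k=|\lambda+k|$, integrate over $0<\lambda<1$, and use~\eqref{eq:sc1}. To
obtain~\eqref{eq:free2}, take $a_k=|\lambda_0+k|+\eps$ and use~\eqref{eq:sc2} for
each $F_k$.
\end{proof}

The decay estimates use two theorems of Ionescu and Schlag. Let $\mathcal B$ be
the Agmon--H\"ormander space, with norm $\sum_rr^{1/2}\|\cdot\|_{L^2(A_r)}$, and let
\[
\mathcal F=W^{-\delta,p}+(1-\Delta)^{1/2}\mathcal B,\qquad
\mathcal F^*=W^{\delta,p'}\cap(1-\Delta)^{-1/2}\mathcal B^* .
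\]
Then $L^p+\mathcal B\subset\mathcal F$, and the norm of $u$ in $\mathcal F^*$
controls $\|u\|_{p'}+\|u\|_{\mathcal B^*}+\|\nabla u\|_{\mathcal B^*}$. Let
$\tau=\pm1$. Theorem~1.1 of~\cite{IS} states that
$R^+(\tau+i\eps):\mathcal F\to\mathcal F^*$ is bounded uniformly for
$0<\eps\le1$. Theorem~1.2 states that, for $N\ge0$ and uniformly in $a\ge1$,
\begin{equation}\label{eq:IS}
\|\theta u\|_{\mathcal F^*}\les_N\|\theta(\Delta+\tau)u\|_{\mathcal F},\qquad
\theta(y)=\Big(\frac{1+|y|^2}{a^2+|y|^2}\Big)^N,
\end{equation}
provided that $u\in\mathcal F^*$ and $\kappa^{-1}\int_{\kappa\le|y|\le2\kappa}|u|^2\to0$
as $\kappa\to\infty$.

\begin{proposition}\label{prop:Agmon}
Let $\tau\in\R$ with $|\tau|\ge\tau_0>0$, and let $F\in L^p$. If $\tau>0$, assume
that $|F|_\tau=0$. Put $w=(1-\chi_R)R^+(\tau)F$. If $R^2\tau_0\ge1$,
$0<\eps\le\tau_0$ and $p'\le s\le q$, then
\[
\|w\|_s+\eps\|R^+(\tau+i\eps)w\|_s\le C_{N,\tau_0}\big\|\min(1,\la x\ra/R)^{2N}F\big\|_p .
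\]
\end{proposition}
\begin{proof}
Change variables to $y=|\tau|^{1/2}x$ and put $a=|\tau|^{1/2}R\ge1$. In the original
variables $\theta\les_{N,\tau_0}\min(1,\la x\ra/R)^{2N}$. The scaling produces the
factor $|\tau|^{\frac n{2p}-\frac n{2s}-1}$, whose exponent is at most zero. It
therefore suffices to bound the left side by $\|\theta F\|_p$ when $\tau=\pm1$,
$\eps\le1$, and the cutoff is $\chi(y/a)$.

Let $u=R^+(\tau)F\in\mathcal F^*$. The limit of
$\kappa^{-1}\int_{\kappa\le|y|\le2\kappa}|u|^2$ is zero if $\tau=-1$, and is a
constant multiple of $|F|_1^2$ if $\tau=1$. For test functions this follows from
the asymptotics of the kernel, and it extends to $L^p$ by density. So~\eqref{eq:IS}
applies. Since $\theta\sim1$ and $|\nabla\theta|\les1$ for $|y|\ge a$, it gives
\[
\|w\|_{p'}+a^{-1/2}\big\||u|+|\nabla u|\big\|_{L^2(a\le|y|\le2a)}\les\|\theta F\|_p .
\]
It follows that
\[
F':=(-\Delta-\tau)w=(1-\chi_a)F+2\nabla\chi_a\cdot\nabla u+(\Delta\chi_a)u
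\]
has norm $\les\|\theta F\|_p$ in $L^p+\mathcal B$. With $z=\tau+i\eps$, the function
$w'=R^+(z)F'$ then satisfies $\|w'\|_{p'}\les\|\theta F\|_p$. Now
\[
(1-\Delta)w=F'+(1+\tau)w,\qquad(1-\Delta)w'=F'+(1+z)w',
\]
and $(1-\Delta)^{-1}$ maps $L^p+L^2+L^{p'}$ into $L^q$ by Sobolev embedding. So $w$
and $w'$ obey the required bound in $L^q$ as well as in $L^{p'}$. The identity
$i\eps R^+(z)w=w'-w$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Let $\tau_0$ be the smallest nonzero value of $|\lambda+k|$, and choose $N$ with
$2N>\gamma$. Then
\[
\big\|\min(1,\la x\ra/R)^{2N}G_\perp\big\|_{E^p}
\les\sum_{r\le R}\Big(\frac rR\Big)^{2N}\|G_\perp\|_{E^p(\Omega_r)}
\les\frac{\|G_\perp\|_{p,\omega}}{\omega(R)} .
\]
Apply Proposition~\ref{prop:Agmon} to each mode of $G_\perp$, and sum
using~\eqref{eq:Mink}. With $s=q$ this bounds $\psi_\perp$ on $\Omega_{2R}$ when
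$R^2\tau_0\ge1$. The finitely many smaller radii are covered by~\eqref{eq:maps},
and (i) follows. If $\lambda=0$ then $\tau_0=1$, and we obtain (iii) by taking
$\eps=R^{-2}$ and $s=2^*,q$.

For (ii), recall that $R^+(0)$ has kernel $c_n|x-y|^{2-n}$, and let $R\ge2$. The
part of $G_0$ on $\Omega_{R/2}$ is handled by the bound from $L^p$ to $L^q$. For
the rest, use $\||x|^{2-n}\|_{L^q(\Omega_R)}\sim R^{-n/p'}$ and
$\|G_0\|_{L^1(A_r)}\les r^{n/p'}\|G\|_{E^p(A_r)}$. Altogether
\[
\|\Pi\psi\|_{L^q(\Omega_R)}\les\sum_{r\le R}\Big(\frac rR\Big)^{n/p'}\|G\|_{E^p(\Omega_r)},
\]
which also holds for $R=1$. If $\gamma<n/p'$, the sum is
$\les\omega(R)^{-1}\|G\|_{p,\omega}$.
\end{proof}

The last lemma converts the decay of a threshold state into moment conditions.

\begin{lemma}\label{lem:moments}
Let $V$ satisfy the hypotheses of Corollary~\ref{cor:moments}. Let
$\psi\in\cN^1_0$ and $G=-\Vb\psi$, and let $\ell\ge0$ be an integer. If the moments
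of $G_0$ of order less than $\ell$ vanish, then
\begin{equation}\label{eq:mom}
\|\psi\|_{E^q(\Omega_r)}\les r^{-n/p'-\ell}\qquad\text{and}\qquad|x|^\ell G_0\in L^1 .
\end{equation}
Moreover, $\psi$ satisfies~\eqref{eq:tail} if and only if all moments of $G_0$ of
order less than $3-\frac n2$ vanish.
\end{lemma}
\begin{proof}
Put $\kappa=n/p'$ and $\eta_r=\|1_{A_r}V\|_{L^{n/2}_xL^\infty_t}$, so that
$\sum_r\eta_r<\infty$. The second part of~\eqref{eq:mom} follows from the first,
because
\[
\big\||x|^\ell G_0\big\|_{L^1(A_r)}\les r^{\kappa+\ell}\eta_r\|\psi\|_{E^q(\Omega_r)}.
\]
We prove the first part by induction on $\ell$. Let $\omega=\min(r,R)^\kappa$ if
$\ell=0$, and $\omega=r^{\kappa+\ell-1}\min(r,R)$ if $\ell\ge1$. In both cases
$\|\psi\|_{q,\omega}$ is finite.

In the integral $\Pi\psi(x)=c_n\int|x-y|^{2-n}G_0(y)\,dy$ we may subtract from the
kernel its Taylor polynomial in $y$ of degree $\ell-1$; nothing is subtracted if
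$\ell=0$. Let $\rho\ge2$, and consider the contribution of $y\in A_r$ to the norm
in $L^q(\Omega_\rho)$. If $r<\rho/2$, Taylor's theorem bounds it by a multiple of
$(r/\rho)^{\kappa+\ell}\|G\|_{E^p(A_r)}$. If $r\ge\rho/2$, we estimate the kernel
and the polynomial separately. This gives $\|G\|_{E^p(A_r)}$ when $\ell=0$, and
$(r/\rho)^{\kappa+\ell-1}\|G\|_{E^p(A_r)}$ when $\ell\ge1$. Each of these factors
is $\les\omega(r)/\omega(\rho)$. Therefore, for every $\eta>0$,
\[
\|\Pi\psi\|_{q,\omega}\les\sum_r\eta_r\,\omega(r)\|\psi\|_{E^q(\Omega_r)}
\le C_\eta+\eta\|\psi\|_{q,\omega},
\]
with $C_\eta$ independent of $R$. The same bound holds for $\psi_\perp$ by
Proposition~\ref{prop:diss}, Lemma~\ref{lem:decay}(i) and~\eqref{eq:W1}.
Absorbing the last term and letting $R\to\infty$ proves~\eqref{eq:mom}.

If $\ell\ge3-\frac n2$, then $\kappa+\ell\ge2+\delta$, and~\eqref{eq:tail} follows
from~\eqref{eq:good}. Conversely, suppose that the first nonvanishing moment has
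order $\ell<3-\frac n2$. Then $\widehat{G_0}$ is of class $C^\ell$, and its Taylor
polynomial of degree $\ell$ at the origin is homogeneous and nonzero. Since
$\widehat{\Pi\psi}=|\xi|^{-2}\widehat{G_0}$, we have
$\|P_\rho\Pi\psi\|_2\gtrsim\rho^{2-\ell-n/2}$ for large $\rho$. The exponent is
greater than $-1$. But~\eqref{eq:tail} would give $\Pi\psi\in L^{2_*,\infty}$, and
hence $\|P_\rho\Pi\psi\|_2\les\rho^{-1}$ by Bernstein's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and
scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975),
151--218.

\bibitem{Be} M. Beceanu, \emph{New estimates for a time-dependent Schr\"odinger
equation}, Duke Math. J. \textbf{159} (2011), 417--477.

\bibitem{BCP} A. Benedek, A.-P. Calder\'on, and R. Panzone, \emph{Convolution
operators on Banach space valued functions}, Proc. Nat. Acad. Sci. U.S.A.
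\textbf{48} (1962), 356--365.

\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of
dispersive equations}, J. Amer. Math. Soc. \textbf{1} (1988), 413--439.

\bibitem{GJY} A. Galtbayar, A. Jensen, and K. Yajima, \emph{Local time-decay of
solutions to Schr\"odinger equations with time-periodic potentials}, J. Statist.
Phys. \textbf{116} (2004), 231--282.

\bibitem{Ga} M. G. Gasymov, \emph{Spectral analysis of a class of second-order
non-self-adjoint differential operators}, Funct. Anal. Appl. \textbf{14} (1980),
11--15.

\bibitem{G1} M. Goldberg, \emph{Strichartz estimates for the Schr\"odinger
equation with time-periodic $L^{n/2}$ potentials}, J. Funct. Anal. \textbf{256}
(2009), 718--746; arXiv:0708.1547.

\bibitem{G2} M. Goldberg, \emph{A dispersive bound for three-dimensional
Schr\"odinger operators with zero energy eigenvalues}, Comm. Partial Differential
Equations \textbf{35} (2010), 1610--1634; arXiv:0809.3631.

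\bibitem{GG} M. Goldberg and W. R. Green, \emph{Dispersive estimates for higher
dimensional Schr\"odinger operators with threshold eigenvalues I, II},
arXiv:1409.6323 and arXiv:1409.6328.

\bibitem{IS} A. D. Ionescu and W. Schlag, \emph{Agmon--Kato--Kuroda theorems for
a large class of perturbations}, Duke Math. J. \textbf{131} (2006), 397--440;
arXiv:math/0409313.

\bibitem{JK} A. Jensen and T. Kato, \emph{Spectral properties of Schr\"odinger
operators and time-decay of the wave functions}, Duke Math. J. \textbf{46}
(1979), 583--611.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. \textbf{120} (1998), 955--980.

\bibitem{KRS} C. E. Kenig, A. Ruiz, and C. D. Sogge, \emph{Uniform Sobolev
inequalities and unique continuation for second order constant coefficient
differential operators}, Duke Math. J. \textbf{55} (1987), 329--347.

\bibitem{Lo} S. Longhi, \emph{Floquet exceptional points and chirality in
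non-Hermitian Hamiltonians}, arXiv:1710.04415.

\bibitem{Mi} H. Mizutani, \emph{Uniform Sobolev estimates for Schr\"odinger
operators with scaling-critical potentials and applications}, Anal. PDE
\textbf{13} (2020), 1333--1369.

\bibitem{RS} I. Rodnianski and W. Schlag, \emph{Time decay for solutions of
Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math.
\textbf{155} (2004), 451--513.

\bibitem{SW} A. Soffer and X. Wu, \emph{Local decay estimates}, arXiv:2211.00500.

\bibitem{St} E. M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math.
Soc. \textbf{8} (1957), 250--254.

\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier transform},
Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\end{thebibliography}

\end{document}
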